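\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[Spectral types of discrete Schr\"odinger operators]{Every spectral type occurs for discrete Schr\"odinger operators with decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(Hu)(n)=u(n+1)+u(n-1)+V(n)u(n)$ on the half line, with $V(n)\to0$. We determine, up to unitary equivalence, all the spectra that $H$ can have in $(-2,2)$. The potentials are produced by a feedback rule that forces the spectral measure to dominate a given measure. We obtain three results.
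\begin{description}
\item[1] Every measure on $(-2,2)$ that charges all open subintervals is equivalent to the spectral measure of some such $H$ on $(-2,2)$. In particular, the eigenvalues, the singular continuous part and the absolutely continuous part can be prescribed exactly and simultaneously.
\item[2] On an open set $U$ with $0\notin U+U$, for instance $U=(0,2)$, this can be done with $V\in\ell^p$ for all $p>2$. It can be done with $V\in\ell^2$ if and only if the given measure has positive density almost everywhere in $U$.
\item[3] Every singular measure carried by a Borel set $B\subset(-2,2)$ with $0\notin B+B$ can be embedded by a potential of arbitrarily small $\ell^2$ norm.
\end{description}
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the operator $H=H_0+V$ on $\ell^2(\N)$,
\begin{equation}\label{H}
(Hu)(n)=u(n+1)+u(n-1)+V(n)u(n)\quad(n\ge1),\qquad u(0)=0,
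\end{equation}
where $V$ is real and bounded. Other boundary conditions amount to changing $V(1)$ or deleting a site. Let $\mu_V$ be the spectral measure of the cyclic vector $\delta_1$. Up to unitary equivalence, $H$ is determined by the class of measures with the same null sets as $\mu_V$. We call this class the \emph{spectral type} of $H$.

The essential spectrum equals $[-2,2]$ exactly when $V(n)\to0$ \cite{DHKS}. We ask which spectral types can then occur in $(-2,2)$. This question contains those about embedded eigenvalues, embedded singular continuous spectrum and mixed spectrum.

In two neighbouring settings such questions are answered by inverse spectral theory. For continuous operators there is the Gelfand--Levitan method \cite{GL}. Denisov \cite{Den} and Killip and Simon \cite{KS2} showed that $L^2$ potentials allow very general singular parts. For Jacobi matrices, every probability measure with compact infinite support is a spectral measure. The Killip--Simon theorem \cite{KS} shows that Hilbert--Schmidt perturbations of $H_0$ allow any singular part in $[-2,2]$.

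These results do not produce operators of the form \eqref{H}. All the off-diagonal Jacobi parameters would have to equal $1$, which is an infinite system of nonlinear conditions on the measure. The conditions have strong consequences. For example, $\mu_V$ is symmetric only for $V=0$. Also, if $H$ has only finitely many points of spectrum outside $[-2,2]$, then its spectrum in $[-2,2]$ is purely absolutely continuous \cite{DKi}.

Examples for \eqref{H} have therefore come from direct constructions. Naboko \cite{Na} and Simon \cite{Si} embedded dense sets of eigenvalues in the continuous case. Naboko and Yakovlev \cite{NY} did so in the discrete case under a rational independence condition. Liu \cite{Liu} embedded any countable set $B$ with $0\notin B+B$, using potentials that decay almost like $1/n$, and studied the sharp decay for one eigenvalue. Resonant eigenvalues are treated in \cite{LL}, and optimal bounds in \cite{CLL}. Singular continuous and mixed spectra have been obtained from sparse or random potentials \cite{Pe,KLS,Re} and, in the continuous case, by Kiselev's repeated splitting of eigenvalues \cite{Ki}. In those examples the singular continuous measure is an outcome of the construction. To our knowledge, no method was available for embedding a \emph{given} singular continuous measure into \eqref{H}, or for prescribing the whole spectral type.

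We show that there is no restriction on the spectral type in $(-2,2)$ other than its support. Three difficulties have to be overcome.

The first is that a given singular measure $\lambda$ has structure at every scale, so it cannot be treated one energy at a time. We express the inequality $\lambda\le\mu_V$ through Gram matrices and measure the risk of violating it at site $n$ by one number $\gamma_n$. We then choose $V(n)$ by an explicit feedback rule that keeps $\gamma_n$ small forever (Theorem \ref{cont}). The Killip--Simon sum rule supplies the Lyapunov function. The uncontrolled off-diagonal term in that function is bounded by the controlled diagonal term, provided that the support of $\lambda$ avoids its own reflection.

The second difficulty is this resonance between $E$ and $-E$. Over a constant background $c$, the energy $E$ resonates with $2c-E$ instead, and a singular measure is disjoint from its reflection about almost every $c$. We use a sequence of backgrounds tending to zero. Moving the background also allows us to remove absolutely continuous spectrum near $E$ and keep it near $-E$ (Lemma \ref{kill}).

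The third difficulty is to exclude unwanted spectrum. We do this by exhaustion. At each stage, half of the mass of $\mu_V$ that is not yet of the required type is converted into mass of that type.

The algebra in Section \ref{Sgram} is a form of the discrete Gelfand--Levitan method \cite{CK,GT}. The triangular estimate used there is in the spirit of Kahan \cite{Ka}. The sparse bumps of Section \ref{Sac} go back to Pearson \cite{Pe} and Remling \cite{Re}. Spreading a point mass into a finer measure at a late stage is related to \cite{Ki}.

\section{Main results}

Measures are finite positive Borel measures unless stated otherwise, and $|A|$ is the Lebesgue measure of $A$. We write $\mu\sim\nu$ if $\mu$ and $\nu$ have the same null sets. A measure has \emph{full support} in an open set $U$ if it charges every nonempty open subset of $U$.

\begin{theorem}\label{thm1}
Let $\nu$ be a measure on $(-2,2)$ with full support. Then there is a potential $V$ with $V(n)\to0$ and
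\[
\mu_V|_{(-2,2)}\sim\nu .
\]
For each $\nu$, such potentials are dense, in the supremum norm, among all potentials that tend to zero.
\end{theorem}

Full support is necessary by Weyl's theorem. So we have a classification.

\begin{corollary}\label{cor1}
A self-adjoint operator is unitarily equivalent to the part of $H_0+V$ in $(-2,2)$ for some $V\to0$ if and only if its spectrum is simple, equals $[-2,2]$, and $\pm2$ are not eigenvalues.
\end{corollary}

\begin{corollary}\label{cor2}
Let $P\subset(-2,2)$ be countable, let $S\subset(-2,2)$ be a Borel set, and let $\nu_{\rm sc}$ be a singular continuous measure on $(-2,2)$, possibly zero. Suppose that every open subinterval meets $P$ or is charged by $1_S\,dE+\nu_{\rm sc}$. Then there is $V\to0$ such that, in $(-2,2)$, the set of eigenvalues of $H$ is exactly $P$, the singular continuous part of $\mu_V$ is equivalent to $\nu_{\rm sc}$, and $S$ is an essential support of the absolutely continuous part.
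\end{corollary}

For example, $H$ can have pure point spectrum in $(-2,2)$ with any given countable dense set of eigenvalues. It can also be purely absolutely continuous on $(0,2)$ and pure point on $(-2,0)$.

On sets without resonance we find the exact transition in the $\ell^p$ scale.

\begin{theorem}\label{thm2}
Let $U\subset(-2,2)$ be open with $0\notin U+U$, and let $\nu$ be a measure on $U$ with full support in $U$.
\begin{enumerate}[\rm(i)]
\item There is $V\in\bigcap_{p>2}\ell^p$ with $\mu_V|_U\sim\nu$.
\item There is $V\in\ell^2$ with $\mu_V|_U\sim\nu$ if and only if Lebesgue measure on $U$ is absolutely continuous with respect to $\nu$.
\end{enumerate}
\end{theorem}

The necessity in (ii) is the theorem of Deift and Killip \cite{DK}. The sufficiency says that a square summable potential imposes no condition on the singular part in $U$.

\begin{theorem}\label{thm3}
\begin{enumerate}[\rm(i)]
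\item Let $K\subset(-2,2)$ be compact with $0\notin K+K$. There are constants $m_K,C_K>0$ such that every singular measure $\lambda$ on $K$ with $\lambda(K)\le m_K$ satisfies
\[
2\lambda(K)\le\inf\{\|V\|_2^2:\ \lambda\le\mu_V\}\le C_K\lambda(K).
\]
\item Let $\nu$ be a singular measure carried by a Borel set $B\subset(-2,2)$ with $0\notin B+B$. For every $\eps>0$ there is $V$ with $\|V\|_2<\eps$ and $\nu\ll\mu_V$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis in Theorem \ref{thm3}(ii) is the one used in \cite{Liu} for countable sets. We do not obtain the pointwise decay rates of \cite{Liu}, and by \cite{DK} no square summable rate is possible in Theorem \ref{thm1}. We do not know whether Theorem \ref{thm2} holds with $U=(-2,2)$. We prescribe nothing outside $(-2,2)$. By \cite{DKi}, the spectrum there cannot be chosen independently of $\nu$.
\end{remark}

Section \ref{Sgram} introduces $\gamma_n$ and the Lyapunov function. Section \ref{Scont} contains the feedback construction and the proof of Theorem \ref{thm3}. Section \ref{Sac} provides the control of the absolutely continuous part. Theorems \ref{thm1} and \ref{thm2} and the corollaries are proved in Section \ref{Sproof}.

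\section{Preparations for the singular part}\label{Sgram}

Let $w_0(E)=\frac1{2\pi}\sqrt{4-E^2}$ be the density of the spectral measure $\mu_0$ of $H_0$. We use the following published result.

\begin{theorem}[Killip--Simon \cite{KS}]\label{KS}
Let $\mu$ be a probability measure whose support is compact and consists of $[-2,2]$ and isolated points $E_j$. Let $w$ be the density of its absolutely continuous part, and let $a_n,b_n$ be its Jacobi parameters. Then, in $[0,\infty]$,
\begin{equation}\label{sumrule}
\int_{-2}^2w_0\log\frac{w_0}{w}\,dE+\sum_j\Phi(E_j)=\sum_{n\ge1}\Big(\frac12b_n^2+a_n^2-1-\log a_n^2\Big),
\end{equation}
where $\Phi\ge0$ is a fixed function on $\R\setminus[-2,2]$.
\end{theorem}

In particular, $w>0$ almost everywhere on $(-2,2)$ when $\mu=\mu_V$ and $V\in\ell^2$.

Let $u_n=u_n(E)$ solve $u_{n+1}=(E-V(n))u_n-u_{n-1}$ with $u_0=0$ and $u_1=1$. For $n\ge1$ the $u_n$ are monic of degree $n-1$ and orthonormal in $L^2(\mu_V)$. Fix a compactly supported measure $\lambda$. On the real space $L^2(\lambda)$ put
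\[
\mathcal G_nf=\sum_{j=1}^nu_j\int u_jf\,d\lambda,\qquad \mathcal G_0=0 .
\]
We call $\lambda$ \emph{admissible at $n$} if $\|\mathcal G_n\|<1$. The nonzero eigenvalues of $\mathcal G_n$ are those of the Gram matrix $G_n=(\int u_iu_j\,d\lambda)_{i,j\le n}$. So admissibility means that
\[
\int p^2\,d\lambda<\int p^2\,d\mu_V\quad\text{for all real polynomials $p\ne0$ of degree less than $n$.}
\]
If the weak inequality holds for all $p$, then $\lambda\le\mu_V$ by the Weierstrass theorem. Conversely, if $\lambda\le\mu_V$ and $\mu_V-\lambda$ has infinite support, then $\lambda$ is admissible at every $n$.

When $\lambda$ is admissible at $n$, define
\[
P_n=(1-\mathcal G_n)^{-1},\qquad \langle f,g\rangle_n=\int f\,P_ng\,d\lambda,\qquad \|f\|_n^2=\langle f,f\rangle_n,
\]
and
\begin{align}
\gamma_n&=\|u_n\|_n^2+\|u_{n+1}\|_n^2,\notag\\
\Gamma_n&=\log(1+\|u_n\|_n^2)+\|u_{n+1}\|_n^2-\langle Eu_n,u_{n+1}\rangle_n+\tfrac12\langle u_n,u_{n+1}\rangle_n^2 .\label{Gamma}
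\end{align}
These numbers depend only on $\lambda$ and $V(1),\dots,V(n)$. We write $\gamma_n(\lambda)$ when the measure has to be shown. By the rank one inversion formula, $\lambda$ is admissible at $n+1$ if and only if $\|u_{n+1}\|_n<1$, and then
\begin{equation}\label{rankone}
P_{n+1}f=P_nf+\frac{\langle f,u_{n+1}\rangle_n}{1-\|u_{n+1}\|_n^2}\,P_nu_{n+1}.
\end{equation}

Two simple facts will be used repeatedly.
\begin{itemize}
\item For polynomials $f,g$ we have $\langle f,g\rangle_n=\int fg\,d\lambda+\mathbf f^T(I-G_n)^{-1}\mathbf g$, where $\mathbf f=(\int fu_j\,d\lambda)_{j\le n}$ and likewise for $\mathbf g$. So for measures on a fixed compact set, admissibility at $n$ is weakly open, and $\gamma_n,\Gamma_n$ are weakly continuous.
\item Admissibility and $\gamma_n$ do not change if a constant is added to $V$ and $\lambda$ is translated by the same constant.
\end{itemize}

\begin{lemma}\label{tri}
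Suppose that $\lambda$ has finite support and is admissible at $n\ge1$. There is an orthonormal basis for $\langle\cdot,\cdot\rangle_n$ in which multiplication by $E$ is an upper triangular matrix $\mathsf E$ with
\[
\mathsf E_{ii}=e_i\in\supp\lambda,\qquad \mathsf E_{ij}=x_iy_j-y_ix_j\quad(i<j).
\]
Here $x_i$ and $y_i$ are the coordinates of $x=u_n$ and $y=u_{n+1}$. In particular, $\mathsf E$ differs from its diagonal by a matrix of norm at most $\gamma_n/2$.
\end{lemma}

\begin{proof}
The eigenvalues are the points of $\supp\lambda$. They are real, so a triangularizing orthonormal basis exists. The Christoffel--Darboux formula says that $[E,\mathcal G_n]$ has kernel $y(E)x(E')-x(E)y(E')$. Since $[E,P_n]=P_n[E,\mathcal G_n]P_n$, we get
\[
\langle Ef,g\rangle_n-\langle f,Eg\rangle_n=\langle f,y\rangle_n\langle x,g\rangle_n-\langle f,x\rangle_n\langle y,g\rangle_n .
\]
Thus $\mathsf E_{ij}-\mathsf E_{ji}=x_iy_j-y_ix_j$. Finally, $\sum_{i<j}(x_iy_j-y_ix_j)^2\le\|x\|_n^2\|y\|_n^2\le\gamma_n^2/4$.
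\end{proof}

\begin{lemma}\label{basic}
Suppose that $\supp\lambda\subset[-\kappa,\kappa]$ with $\kappa<2$, and that $\lambda$ is admissible at $n\ge1$.
\begin{enumerate}[\rm(i)]
\item $\Gamma_n\ge\frac{2-\kappa}4\min\{\gamma_n,1\}$. If $\gamma_n\le1$, then $\Gamma_n\le3\gamma_n$.
\item If $\gamma_n\le\frac12$ and $|V(n+1)|\le1$, then $\lambda$ is admissible at $n+1$ and $\gamma_{n+1}\le30\gamma_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity it suffices to prove the inequalities for finitely supported $\lambda$. Inserting Lemma \ref{tri} into \eqref{Gamma} gives
\[
\Gamma_n=\log(1+\|x\|_n^2)+\sum_i(h_iy_i^2-e_ix_iy_i),\qquad h_i=1+\tfrac12x_i^2+\sum_{j>i}x_j^2 .
\]
The upper bound in (i) follows at once. For the lower bound, use
\[
|e_ix_iy_i|\le\frac\kappa2\Big(h_iy_i^2+\frac{x_i^2}{h_i}\Big),\qquad
\sum_i\frac{x_i^2}{h_i}\le\sum_i\log\frac{h_i+x_i^2/2}{h_i-x_i^2/2}=\log(1+\|x\|_n^2).
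\]
These give $\Gamma_n\ge(1-\frac\kappa2)\big(\log(1+\|x\|_n^2)+\|y\|_n^2\big)$, which implies (i).

For (ii), formula \eqref{rankone} gives admissibility and $\|f\|_{n+1}^2\le2\|f\|_n^2$. Lemma \ref{tri} gives $\|u_{n+2}\|_n\le\frac{13}4\|y\|_n+\|x\|_n$, so $\|u_{n+2}\|_n^2\le12\gamma_n$.
\end{proof}

Next we describe the orthogonal polynomials of $\mu_V-\lambda$. If only an initial segment of $V$ has been chosen, any bounded extension may be used to define $\mu_V$. Suppose that $\lambda$ is admissible at $n\ge1$. Put
\[
d_n=1+\|u_n\|_n^2,\qquad t_n=\langle u_n,u_{n+1}\rangle_n,\qquad r_n=\langle u_{n-1},u_{n+1}\rangle_n,\qquad t_0=0,
\]
\[
v_0=0,\qquad v_1=1,\qquad v_{n+1}=u_{n+1}+\sum_{j=1}^n\langle u_j,u_{n+1}\rangle_n\,u_j .
\]
The definition of $P_n$ and \eqref{rankone} give, in $L^2(\lambda)$,
\begin{equation}\label{vP}
v_{n+1}=P_nu_{n+1},\qquad d_nv_n=P_nu_n,\qquad \|u_n\|_{n-1}^2=1-1/d_n .
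\end{equation}
For $j\le n$, both $\int v_{n+1}u_j\,d\mu_V$ and $\int v_{n+1}u_j\,d\lambda$ equal $\langle u_j,u_{n+1}\rangle_n$. So $v_1,\dots,v_{n+1}$ are the monic orthogonal polynomials of the signed measure $\mu_V-\lambda$, and $\int v_n^2\,d(\mu_V-\lambda)=1/d_n$. Consequently
\begin{equation}\label{rec}
Ev_n=v_{n+1}+b_nv_n+A_nv_{n-1},\qquad A_n=d_{n-1}/d_n\quad(n\ge2),
\end{equation}
for some real $b_n$. For $n=1$ the last term is absent.

\begin{lemma}\label{ident}
We have $b_n=V(n)+t_{n-1}-t_n$ and $\Gamma_1=\log d_1+\frac12(b_1^2-V(1)^2)$. For $n\ge2$,
\begin{equation}\label{step}
\Gamma_n-\Gamma_{n-1}=\tfrac12\big(b_n^2-V(n)^2\big)+A_n-1-\log A_n .
\end{equation}
\end{lemma}

\begin{proof}
Expand \eqref{rec} in the basis $(u_j)$. The coefficient of $u_n$ gives the formula for $b_n$. For $n\ge2$, the coefficient of $u_{n-1}$ gives
\[
A_n-1=r_{n-1}-r_n+t_{n-1}\big(V(n-1)-b_n\big).
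\]
Since $Eu_n-u_{n+1}=u_{n-1}+V(n)u_n$, definition \eqref{Gamma} reads
\[
\Gamma_n=\log d_n-r_n-t_nV(n)+\tfrac12t_n^2 .
\]
Both remaining formulas follow by substitution.
\end{proof}

\begin{lemma}\label{limit}
Suppose that $V-c\in\ell^2$, that $\lambda\le\mu_V$, and that $\lambda$ is supported in a compact set $K\subset(c-2,c+2)$. Let $w$ and $w'$ be the densities of the absolutely continuous parts of $\mu_V$ and $\mu_V-\lambda$. If $\int_K\log(w/w')\,dE<\infty$, then $\lambda$ is admissible at every $n$, and
\[
\limsup_{n\to\infty}\min\{\gamma_n,1\}\le C\int_K\log\frac w{w'}\,dE,\qquad C=C(K,c).
\]
In particular, $\gamma_n\to0$ if $\lambda$ is singular.
\end{lemma}

\begin{proof}
We may take $c=0$. Since $w'>0$ almost everywhere on $(-2,2)$, the measure $\lambda$ is admissible at every $n$. The probability measure $d_1(\mu_V-\lambda)$ has Jacobi parameters $b_n$ and $a_n^2=A_{n+1}$. It has the same mass points outside $[-2,2]$ as $\mu_V$. Write \eqref{sumrule} for both measures and subtract; all terms are finite. By Lemma \ref{ident},
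\[
\lim_{n\to\infty}\Gamma_n=\int w_0\log\frac w{w'}\,dE .
\]
Now apply Lemma \ref{basic}(i).
\end{proof}

\section{The feedback construction and the proof of Theorem \ref{thm3}}\label{Scont}

\begin{theorem}\label{cont}
Let $K\subset(c-2,c+2)$ be compact with $2c\notin K+K$. There are $\gamma_*,C>0$, depending only on $K$ and $c$, with the following property. Let $N\ge1$ and $V(1),\dots,V(N)$ be given. Let $\lambda$ be a measure on $K$ that is admissible at $N$, with $\gamma_N<\gamma_*$. Then $V$ can be extended to $\N$ so that
\[
\lambda\le\mu_V,\qquad \sum_{n>N}(V(n)-c)^2\le C\gamma_N .
\]
\end{theorem}

\begin{proof}
We may take $c=0$. We may also assume that $\lambda$ has finite support. Indeed, approximate a general $\lambda$ weakly by finitely supported measures on $K$, and take a pointwise convergent subsequence of the resulting potentials. The $\ell^2$ bound and the inequalities $\int p^2\,d\lambda\le\int p^2\,d\mu_V$ pass to the limit. All constants below depend only on $K$.

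\emph{Step 1. The feedback rule.} Write
\[
\alpha_n=A_n-1,\qquad \beta_n=b_n-V(n)=t_{n-1}-t_n .
\]
Let $n>N$. Suppose that $V$ has been chosen up to $n-1$ and that $\gamma_{n-1}\le\frac12$. Then $\lambda$ is admissible at $n$, and $\langle\cdot,\cdot\rangle_n$ does not depend on $V(n)$. Hence $\beta_n=\beta_n^0+V(n)\|u_n\|_n^2$, where $\beta_n^0$ is the value for $V(n)=0$. By Lemma \ref{basic}(ii), $|\beta_n^0|\le31\gamma_{n-1}$. We set
\begin{equation}\label{feedback}
V(n)=-\frac{6\beta_n^0}{1+6\|u_n\|_n^2},\qquad\text{that is,}\qquad V(n)=-6\beta_n .
\end{equation}
If $\gamma_{n-1}$ is small, then $|V(n)|\le1$ and $\gamma_n\le30\gamma_{n-1}$.

Suppose that the rule has been applied for $N<n\le M$, and that $\bar\gamma=\max_{N\le n\le M}\gamma_n$ is small. Let $\|\alpha\|$ and $\|\beta\|$ be the $\ell^2$ norms over $N<n\le M$. Since $|\alpha_n|\le\bar\gamma$, summing \eqref{step} gives
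\begin{equation}\label{lyap}
\Gamma_M-\Gamma_N\le-\tfrac{11}2\|\beta\|^2+\|\alpha\|^2 .
\end{equation}
We have to bound $\alpha$ in terms of $\beta$.

\emph{Step 2. An intertwining identity.} Put
\[
T_n(z)=\begin{pmatrix}z-V(n)&-1\\1&0\end{pmatrix},\qquad
T_n'(z)=\begin{pmatrix}z-b_n&-A_n\\1&0\end{pmatrix},\qquad
e=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]
Consider the column $U_n=(u_{n+1},u_n)^T$ and the row $W_n=d_n(v_n,-v_{n+1})$. Then $U_n=T_n(E)U_{n-1}$, and $W_nT_n'(E)=W_{n-1}$ by \eqref{rec}. For complex $z\notin K$ define
\[
R_n(z)=\int\frac{U_nW_n}{E-z}\,d\lambda,\qquad m_n=\int U_nW_n\,d\lambda,\qquad \Theta_n(z)=\diag(1,d_n)+R_n(z).
\]
We have $T_n(z)=T_n(E)-(E-z)e$, and likewise for $T_n'$. Therefore
\[
R_nT_n'-T_nR_{n-1}=em_{n-1}-m_ne=\begin{pmatrix}t_{n-1}-t_n&A_n-d_{n-1}\\1-d_n&0\end{pmatrix},
\]
where the entries are computed from \eqref{vP}. The last matrix is the negative of $\diag(1,d_n)T_n'-T_n\diag(1,d_{n-1})$. Hence
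\begin{equation}\label{inter}
\Theta_n(z)T_n'(z)=T_n(z)\Theta_{n-1}(z).
\end{equation}

Choose $\rho>0$ so that the $\rho$-neighbourhoods of $K$ and $-K$ are disjoint. This is the only use of the hypothesis $0\notin K+K$. By \eqref{vP}, each entry of $R_n(z)$ equals $\langle(E-z)^{-1}u_i,u_j\rangle_n$ with $i,j\in\{n,n+1\}$, times $1$ or $-d_n$. Lemma \ref{tri} bounds the resolvent. So, for small $\bar\gamma$, the matrix $\Psi_n=\Theta_n-I$ satisfies
\begin{equation}\label{Psi}
\|\Psi_n(z)\|\le C\bar\gamma\qquad\text{if }\dist(z,K)\ge\rho/2\text{ and }N\le n\le M .
\end{equation}

\emph{Step 3. The bound on $\alpha$.} Let $T(z)=\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$ and $X_n=\left(\begin{smallmatrix}b_n&\alpha_n\\0&0\end{smallmatrix}\right)$. Then \eqref{inter} becomes
\[
\Psi_nT-T\Psi_{n-1}=\begin{pmatrix}\beta_n&\alpha_n\\0&0\end{pmatrix}+\Psi_nX_n-V(n)e\Psi_{n-1}.
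\]
Take $z=2\cos k$ and $\zeta=e^{ik}$. The row $(1,-\zeta)$ is a left eigenvector of $T$ with eigenvalue $\zeta^{-1}$. The column $(\zeta,1)^T$ is a right eigenvector with eigenvalue $\zeta$. With $D_n=(1,-\zeta)\Psi_n(\zeta,1)^T$ we obtain
\begin{equation}\label{Drec}
\zeta D_n-\zeta^{-1}D_{n-1}=\zeta\beta_n+\alpha_n+\mathcal E_n(k).
\end{equation}
Let $\Omega=\{k\in\R/2\pi\Z:\dist(2\cos k,K)\ge\rho\}$. By \eqref{feedback} and \eqref{Psi}, the function $\mathcal E_n$ is holomorphic on a fixed complex neighbourhood of $\Omega$. It is bounded there by $C\bar\gamma(|\alpha_n|+|\beta_n|)$.

Multiply \eqref{Drec} by $\zeta^{2n-1}$ and sum over $N<n\le M$. The left side telescopes. Writing $\hat\alpha(k)=\sum\alpha_ne^{2ikn}$ and $\hat\beta(k)=\sum\beta_ne^{2ikn}$, we get
\[
|\hat\alpha(k)|\le|\hat\beta(k)|+C\bar\gamma+\Big|\sum_n e^{2ikn}\mathcal E_n(k)\Big|,\qquad k\in\Omega .
\]
The last term has $L^2(\Omega)$ norm at most $C\bar\gamma(\|\alpha\|+\|\beta\|)$. To see this, cover $\Omega$ by finitely many short intervals and expand $\mathcal E_n$ in a Taylor series on each. By Cauchy's estimates the $j$th term is at most $C2^{-j}\bar\gamma(|\alpha_n|+|\beta_n|)$. Now apply Parseval's identity in $n$ for each $j$, and sum over $j$.

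The function $\hat\alpha$ has period $\pi$, and $\Omega\cup(\Omega+\pi)$ is the whole circle by the choice of $\rho$. Therefore
\[
\|\alpha\|^2\le\frac1\pi\int_\Omega|\hat\alpha|^2\,dk\le4\|\beta\|^2+C\bar\gamma^2\big(1+\|\alpha\|^2+\|\beta\|^2\big).
\]
For small $\bar\gamma$ this gives $\|\alpha\|^2\le\frac92\|\beta\|^2+C\bar\gamma^2$. Then \eqref{lyap} and Lemma \ref{basic}(i) give
\begin{equation}\label{boot}
c_K\gamma_M+\|\beta\|^2\le3\gamma_N+C\bar\gamma^2,
\end{equation}
with a constant $0<c_K\le1$.

\emph{Step 4. Induction.} Suppose that $\gamma_n\le4\gamma_N/c_K$ for $N\le n<M$. If $\gamma_*$ is small, Step 1 defines $V(M)$ and gives $\bar\gamma\le120\gamma_N/c_K$. For small $\gamma_*$, the right side of \eqref{boot} is then at most $4\gamma_N$. So the assumed bound holds at $M$ too.

Thus the rule can be applied forever. The measure $\lambda$ is admissible at every $n$, so $\lambda\le\mu_V$. Moreover, $\sum_{n>N}V(n)^2=36\sum_{n>N}\beta_n^2\le144\gamma_N$.
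\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
(i) Take $V(1)=0$. If $\lambda(K)$ is small, then $\lambda$ is admissible at $1$ and $\gamma_1\le C\lambda(K)$. So the upper bound follows from Theorem \ref{cont}. Conversely, let $V\in\ell^2$ and $\lambda\le\mu_V$. Since $\lambda$ is singular, the density $w$ of $\mu_V$ satisfies $\int w\,dE\le1-\lambda(K)$. By \eqref{sumrule} and Jensen's inequality,
\[
\tfrac12\|V\|_2^2\ge-\log(1-\lambda(K))\ge\lambda(K).
\]

(ii) Choose compact sets $F_1\subset F_2\subset\dots\subset B$ whose union carries $\nu$. Start with $V_0=0$ and $\lambda_0=0$. Suppose that $V_j\in\ell^2$ and $\lambda_j=\sum_{i\le j}s_i\nu|_{F_i}\le\mu_{V_j}$, with all $s_i>0$. By Lemma \ref{limit}, $\gamma_N(\lambda_j)\to0$ for the potential $V_j$.

Choose $N_j$ large, and then $s_{j+1}>0$ small. The measure $\lambda_{j+1}$ is then admissible at $N_j$, and $\gamma_{N_j}(\lambda_{j+1})$ is as small as we wish. Theorem \ref{cont} with $K=F_{j+1}$ gives $V_{j+1}$ such that $V_{j+1}=V_j$ on $[1,N_j]$, $\lambda_{j+1}\le\mu_{V_{j+1}}$, and the $\ell^2$ norm of $V_{j+1}$ beyond $N_j$ is less than $2^{-j-1}\eps$.

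We take $N_j$ strictly increasing. The pointwise limit $V$ has $\|V\|_2<\eps$, and $\mu_{V_j}\to\mu_V$ weakly. Hence $\lambda_j\le\mu_V$ for all $j$, and so $\nu\ll\mu_V$.
\end{proof}

\section{Preparations for the absolutely continuous part}\label{Sac}

Given a constant $c$, write $E\in(c-2,c+2)$ as $E=c+2\cos k$ with $0<k<\pi$. Define the complex Pr\"ufer variable $\xi_n^c$ and the approximate density $w_n^c$ by
\[
\xi_n^c=\frac{u_{n+1}-e^{-ik}u_n}{\sqrt{\sin k}},\qquad w_n^c(E)=\frac1{\pi|\xi_n^c|^2}.
\]
The real linear map $(u_{n+1},u_n)\mapsto\xi_n^c$ has determinant one, and
\begin{equation}\label{prufer}
\xi_n^c=e^{ik}\xi_{n-1}^c-\frac{V(n)-c}{\sin k}\operatorname{Im}\big(e^{ik}\xi_{n-1}^c\big).
\end{equation}

\begin{lemma}\label{dens}
Let $K\subset(c-2,c+2)$ be compact and $\eps>0$. There is $\delta>0$ such that, for every $N$ and every $V$ with $\sum_{n>N}(V(n)-c)^2<\delta$, the density $w$ of the absolutely continuous part of $\mu_V$ satisfies
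\[
\big|\{E\in K:\ |w/w_N^c-1|>\eps\}\big|<\eps .
\]
In particular, if $V-c\in\ell^2$, then $w_N^c\to w$ in measure on $K$.
\end{lemma}

\begin{proof}
Take $c=0$. Let $\mu^{(N)}$ be the spectral measure for the potential $V(N+\cdot)$, and let $m(E)=\int(s-E-i0)^{-1}d\mu^{(N)}(s)$. The standard coefficient stripping formula gives
\[
w=\frac{\operatorname{Im}m}{\pi|u_{N+1}+mu_N|^2}\qquad\text{almost everywhere on }(-2,2).
\]
For $\mu_0$ in place of $\mu^{(N)}$, we have $m=-e^{-ik}$ and the right side is $w_N^0$.

By \eqref{sumrule}, the relative entropy of $\mu_0$ with respect to $\mu^{(N)}$ is at most $\delta/2$. Pinsker's inequality gives $\|\mu^{(N)}-\mu_0\|\le\sqrt\delta$ in total variation. By the weak type $(1,1)$ inequality for the Cauchy transform, $|m+e^{-ik}|\le\delta^{1/4}$ outside a set of measure $C\delta^{1/4}$. Since $|u_N|\le|u_{N+1}-e^{-ik}u_N|/\sin k$, the lemma follows.
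\end{proof}

The next lemma removes the density outside a given set and keeps it on that set. It is essential that the length $L$ does not depend on $N$.

\begin{lemma}\label{kill}
Let $\eta,\delta>0$, let $K\subset(-2+\eta,2-\eta)$ be compact, let $c,\tilde c\in[-\eta,\eta]$, and let $S$ be a Borel set. There is $L$ with the following property. Any sequence $V(1),\dots,V(N)$ can be extended up to some $N'\in(N,N+L]$ so that $|V(n)|\le2\eta$ on $(N,N']$ and
\begin{equation}\label{killeq}
\int_K\Big|\big(w_{N'}^{\tilde c}/w_N^c\big)^{1/2}-1_S\Big|\,dE<\delta .
\end{equation}
If $0\notin K+K$ and $c=\tilde c=0$, we can also make the $\ell^{2+\delta}$ norm of $V$ on $(N,N']$ less than $\delta$.
\end{lemma}

\begin{proof}
We keep track of a current background in $[-\eta,\eta]$, starting at $c$ and ending at $\tilde c$. The extension is built from \emph{elements} of two kinds. Each acts on the Pr\"ufer variable by $\xi\mapsto a\xi+b\bar\xi$, where $|a|^2-|b|^2=1$.
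\begin{itemize}
\item A change of background from $c_1$ to $c_2$. It occupies no sites, and $|b|\le C|c_1-c_2|$ on $K$.
\item A bump $c_1+tX(n)$ over the current background $c_1$, where $X$ is a finite real sequence. By \eqref{prufer}, uniformly on $K$ as $t\to0^+$,
\[
|b|=\frac t{2\sin k}\Big|\sum_nX(n)e^{2ikn}\Big|+O(t^2).
\]
\end{itemize}
For a finite list of elements, put $\Sigma(E)=\sum_i|b_i(E)|^2$.

\emph{Choice of the list.} Fix $\eps>0$. We find a list, with all $|b_i|$ as small as we wish, such that outside a subset of $K$ of measure $\eps$,
\begin{equation}\label{Sigma}
\Sigma\ge1/\eps\ \text{ on }K\setminus S,\qquad \Sigma\le\eps\ \text{ on }K\cap S .
\end{equation}
Take a finite union of closed intervals whose intersection with $K$ differs from $K\setminus S$ by measure less than $\eps/3$. Cut it into intervals $I$ of length at most $h$, and keep those that meet $K$. For each $I$, choose $c_I\in[-\eta,\eta]$ so that the reflected interval $2c_I-I$ is centred at a point of $\eta\Z$. All the reflected intervals together then have measure $O(h/\eta)$, however many there are. Fix $h$ so that this is less than $\eps/3$. If $0\notin K+K$ and $c=\tilde c=0$, take $c_I=0$ instead. For small $h$ the reflected intervals then miss $K$.

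Let $J_I$ be open neighbourhoods of the sets $I\cup(2c_I-I)$ that add total measure less than $\eps/3$. By the Weierstrass theorem there are real polynomials $p_I$ in $(E-c_I)^2$ with $p_I^2\ge5/\eps$ on $I$ and with $|p_I|$ as small as we wish on $K\setminus J_I$. Over the background $c_I$ we have $(E-c_I)^2=2+2\cos2k$. Hence $|p_I|=|\sum_nX_I(n)e^{2ikn}|$ for a finite real sequence $X_I$.

For each $I$ in turn, move the background to $c_I$ and repeat the bump $c_I+tX_I$ exactly $\lfloor t^{-2}\rfloor$ times. At the end, move the background to $\tilde c$. Make all changes of background in equal steps of size at most $t$. As $t\to0$, these steps contribute $O(t)$ to $\Sigma$, while the bumps for $I$ contribute $p_I^2/(4\sin^2k)+o(1)$. This proves \eqref{Sigma}. When all backgrounds vanish, the sum of $|V(n)|^{2+\delta}$ over the bumps is $O(t^\delta)$.

\emph{Choice of the spacings.} Before the $i$th element insert $\ell_i$ sites on which $V$ equals the current background. Take the $\ell_i$ independent and uniform on $\{1,\dots,L'\}$. These sites rotate $\xi$ by the angle $\ell_ik$. The ratio $\Pi=w_{N'}^{\tilde c}/w_N^c$ is the product of the factors $|a_i+b_ie^{-2i\theta_i}|^{-2}$, where $\theta_i$ is the argument of $\xi$ on entering the $i$th element. Over a uniform angle, such a factor has mean $1$, and its square root has mean
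\[
\psi(|b_i|)=1-\tfrac14|b_i|^2+O(|b_i|^4).
\]

For almost every $E$, the number $k/\pi$ is irrational for each of the finitely many backgrounds used. For such $E$, apply Weyl's equidistribution theorem to the spacings one at a time, beginning with the last. As $L'\to\infty$ we get
\[
\mathbb E\,\Pi\to1,\qquad \mathbb E\sqrt\Pi\to\prod_i\psi(|b_i|),\qquad \mathbb E\big(\sqrt\Pi-1\big)^2\to2-2\prod_i\psi(|b_i|),
\]
uniformly in the initial argument of $\xi$. The product lies between $e^{-\Sigma}$ and $e^{-\Sigma/8}$. Also, $\Pi$ is bounded on $K$ independently of $L'$.

Take $\eps$ small and then $L'$ large. By \eqref{Sigma} and bounded convergence, the expectation of the integral in \eqref{killeq} is less than $\delta$, for every $N$ and every initial segment. Some choice of the $\ell_i$ therefore gives \eqref{killeq}. All choices have length at most a fixed $L$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2} and Corollaries \ref{cor1} and \ref{cor2}}\label{Sproof}

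We treat two cases together. In \emph{Case I}, $U=(-2,2)$. In \emph{Case II}, $0\notin U+U$ and all backgrounds are zero. Only the class of $\nu$ matters, so we may write
\[
\nu=\nu_{\rm s}+1_S\,dE,
\]
where $\nu_{\rm s}$ is singular and $S\subset U$ is a Borel set. Fix a Lebesgue null Borel set $\mathcal N\subset U$ that carries $\nu_{\rm s}$.

Let $K\subset U$ be compact. A \emph{configuration on $K$} is a triple $(V,c,\lambda)$ with
\[
V-c\in\ell^2,\qquad \supp\lambda\subset K,\qquad \lambda\ll\nu,\qquad \lambda\le\mu_V .
\]
Here $\lambda$ is the part of the spectral measure that is already known to be of the required type.

\begin{proposition}\label{main}
Let $0<\eta\le\frac12$, and let $K\subset U\cap(-2+\eta,2-\eta)$ be compact. Let $\phi$ be continuous and supported in $K$, with $0\le\phi\le1$. Let $(V,c,\lambda)$ be a configuration on $K$ with $|c|\le\eta$. For every $\eps>0$ there are an arbitrarily large $N$ and a configuration $(\tilde V,\tilde c,\tilde\lambda)$ on $K$ such that
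\begin{enumerate}[\rm(a)]
\item $|\tilde c|\le\eps$, $\tilde V=V$ on $[1,N]$, and $|\tilde V(n)|\le2\eta$ for $n>N$;
\item the positive part of $\lambda-\tilde\lambda$ has mass at most $\eps$;
\item $\nu(\{E\in K:\ d\tilde\lambda/d\nu=0\})<\eps$;
\item $\int\phi\,d(\mu_{\tilde V}-\tilde\lambda)\le\frac12\int\phi\,d(\mu_V-\lambda)+\eps$.
\end{enumerate}
In Case II, moreover, $\tilde c=0$ and the $\ell^{2+\eps}$ norm of $\tilde V$ beyond $N$ is at most $\eps$. If in addition $S=U$, the same holds for the $\ell^2$ norm.
\end{proposition}

\begin{proof}
We may assume that $\eps<\frac12$. It suffices to prove (b)--(d) with $O(\eps)$ in place of $\eps$, where the implied constant is absolute. Write $\mu=\mu_V$, let $w$ be the density of its absolutely continuous part, and put $g=w1_{S\cap K}$.

\emph{Step 1. Avoiding resonance.} In Case I, Fubini's theorem shows that almost every $\tilde c$ satisfies
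\[
(\mu+\nu_{\rm s})(2\tilde c-\mathcal N)=0,\qquad \mu(\{\tilde c\})=0 .
\]
Fix such a $\tilde c$ with $|\tilde c|\le\min\{\eps,\eta\}$. In Case II take $\tilde c=0$. In both cases $\mathcal N\setminus(2\tilde c-\mathcal N)$ carries $\nu_{\rm s}$, and hence also the singular part $\lambda_{\rm s}$ of $\lambda$. Choose a compact set
\[
F\subset K\cap\big(\mathcal N\setminus(2\tilde c-\mathcal N)\big)\qquad\text{with}\qquad(\lambda_{\rm s}+\nu_{\rm s})(K\setminus F)<\eps .
\]
Then $2\tilde c\notin F+F$. Put $\sigma=\lambda|_F$. The absolutely continuous part of $\lambda$ is at most $g\,dE$, so
\begin{equation}\label{lam}
\lambda\le\sigma+g\,dE+\lambda_{\rm s}|_{K\setminus F}.
\end{equation}

In Case I, the two open sets
\[
\{E:\ \phi(E)>0,\ \pm(E-\tilde c)>0\}\setminus(2\tilde c-F)
\]
together carry the measure $\phi\cdot(\mu-\lambda)$. Let $O$ be one that carries at least half of its mass. In Case II let $O=\{\phi>0\}$. Choose a continuous function $0\le\chi\le1$ with compact support in $O$ such that
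\begin{equation}\label{chi}
\int(1-\chi)\phi\,d(\mu-\lambda)\le\frac12\int\phi\,d(\mu-\lambda)+\eps .
\end{equation}
Let $A\subset O$ be a compact neighbourhood of $\supp\chi$, and put $K^*=F\cup A\subset K$. By construction, $2\tilde c\notin K^*+K^*$. So Theorem \ref{cont} applies to $K^*$ and $\tilde c$.

All these objects are now fixed. We let $\delta\in(0,\eps)$ be a small parameter, chosen after them.

\emph{Step 2. Removing the density outside $S$.} We claim that for every sufficiently large $N$ there is a potential $V'$ with the following properties. It agrees with $V$ on $[1,N]$, it is bounded by $2\eta$ beyond $N$, $V'-\tilde c\in\ell^2$, and $\sigma\le\mu_{V'}$. Moreover, the density $w'$ of the absolutely continuous part of $\mu_{V'}$ satisfies
\begin{equation}\label{Y}
|Y|<\delta,\qquad\text{where}\quad Y=\{E\in K:\ |w'-g|>\delta\}.
\end{equation}
In Case II with $S=U$, simply take $V'=V$.

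Otherwise, fix $L$ from Lemma \ref{kill} for a sufficiently small error in \eqref{killeq}. By Lemma \ref{limit}, $\gamma_N(\sigma)\to0$ for the potential $V$. By Lemma \ref{dens}, $w_N^c\to w$ in measure on $K$. Keep $V$ on $[1,N]$ and append the extension of Lemma \ref{kill}, which ends at $N'\le N+L$. For large $N$, Lemma \ref{basic}(ii) shows that $\sigma$ is admissible at $N'$ and
\[
\gamma_{N'}(\sigma)\le30^L\gamma_N(\sigma)\longrightarrow0 .
\]
Continue by Theorem \ref{cont}, with background $\tilde c$. The $\ell^2$ norm of $V'-\tilde c$ beyond $N'$ tends to zero as $N\to\infty$. So $w'/w_{N'}^{\tilde c}\to1$ in measure, by Lemma \ref{dens}. Together with \eqref{killeq}, this proves the claim.

A potential that agrees with $V$ on $[1,N]$ has the same spectral moments as $V$ up to order $2N-1$. All our spectral measures are supported in one compact set. We may therefore take $N$ so large that the integrals of $\phi$ and $\chi\phi$ against $\mu_{V'}$, and against $\mu_{\tilde V}$ below, are within $\eps$ of their integrals against $\mu$.

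\emph{Step 3. Converting mass.} Let $\mathcal N'$ be a null set carrying the singular part of $\mu_{V'}$. Define
\[
\tau=(1-\eps)\,\chi\cdot(\mu_{V'}-\sigma)\big|_{Y\cup\mathcal N'} .
\]
Then $\sigma+\tau\le\mu_{V'}$. Outside $Y\cup\mathcal N'$, the measure $\mu_{V'}-\sigma$ has density $w'$, and $w'\le g+\delta$ on $K\setminus Y$. Hence
\begin{equation}\label{tau}
\int\phi\,d\tau\ge\int\chi\phi\,d(\mu-\sigma-g\,dE)-O(\eps).
\end{equation}

The density of $\mu_{V'}-\sigma-\tau$ equals $w'$ off $Y$ and is at least $\eps w'$ on $Y$. Apply Lemma \ref{limit} to $V'$ and use \eqref{Y}. If $\delta$ is small, then for all large $M$ the measure $\sigma+\tau$ is admissible at $M$, and
\begin{equation}\label{small}
\gamma_M(\sigma+\tau)<C\delta\log(1/\eps).
\end{equation}
Here $C$ does not depend on $\delta$. Fix $M>N$ so large that, in addition, $|w_M^{\tilde c}-w'|\le\delta$ on $K$ outside a set of measure $\delta$.

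At this fixed $M$, admissibility and \eqref{small} are weakly open conditions. Approximate $\tau$ weakly by a finitely supported measure on $\supp\chi$. Then replace each atom by a multiple of $\nu$ restricted to a very short interval around it, with the same mass. This is possible because $\nu$ has full support in $U$. We obtain a measure $\tilde\tau\ll\nu$, supported in a compact set $Y'\subset A$, such that
\[
\int_{Y'}g\,dE+\nu(S\cap Y'\setminus\mathcal N)<\eps,\qquad \Big|\int\phi\,d\tilde\tau-\int\phi\,d\tau\Big|<\eps .
\]
We can also arrange that, for some small $s>0$, the measure
\[
\lambda^*=\sigma+s\,\nu_{\rm s}|_F+\tilde\tau
\]
is admissible at $M$ and satisfies the bound \eqref{small}.

The measure $\lambda^*$ is supported in $K^*$. For small $\delta$, Theorem \ref{cont} gives a potential $\tilde V$ with
\[
\tilde V=V'\ \text{ on }[1,M],\qquad \lambda^*\le\mu_{\tilde V},\qquad \sum_{n>M}(\tilde V(n)-\tilde c)^2\le C'\delta\log(1/\eps),
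\]
where $C'$ does not depend on $\delta$. Let $\tilde w$ be the density of the absolutely continuous part of $\mu_{\tilde V}$. By Lemma \ref{dens}, the choice of $M$, and \eqref{Y}, we have $\tilde w\to g$ in measure on $K$ as $\delta\to0$. The function $g$ is fixed and integrable. So for small $\delta$,
\begin{equation}\label{gw}
\int_K(g-\tilde w)_+\,dE<\eps .
\end{equation}

\emph{Step 4. The new configuration.} Put
\[
\tilde\lambda=\lambda^*+\min\{g,\tilde w\}\,1_{K\setminus Y'}\,dE .
\]
The two summands are mutually singular, and each is at most $\mu_{\tilde V}$. Each is absolutely continuous with respect to $\nu$. So $(\tilde V,\tilde c,\tilde\lambda)$ is a configuration on $K$.

Property (a) holds for small $\delta$. Property (b) follows from \eqref{lam}, \eqref{gw} and the choices of $F$ and $Y'$. For (c), note that $d\tilde\lambda/d\nu>0$ on $F$. It is also positive almost everywhere on $S\cap K\setminus Y'$, since $w$ and $\tilde w$ are positive almost everywhere on $K$. The rest of $K$ has $\nu$-measure $O(\eps)$. Finally, by \eqref{gw}, \eqref{tau} and \eqref{lam},
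\begin{align*}
\int\phi\,d(\mu_{\tilde V}-\tilde\lambda)&\le\int\phi\,d(\mu-\sigma-g\,dE)-\int\phi\,d\tau+O(\eps)\\
&\le\int(1-\chi)\phi\,d(\mu-\lambda)+O(\eps).
\end{align*}
So (d) follows from \eqref{chi}.

In Case II, the part of $\tilde V$ beyond $N$ consists of the extension of Lemma \ref{kill} and of pieces with arbitrarily small $\ell^2$ norm. That extension can be made arbitrarily small in $\ell^{2+\eps}$, and it is absent when $S=U$. This gives the last two assertions.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{thm1} and \ref{thm2}]
Choose continuous functions $0\le\phi_1\le\phi_2\le\cdots$ with compact supports $K_j\subset U$ and $\phi_j\uparrow1_U$. Choose them so that the sequence is constant on consecutive blocks of indices whose lengths tend to infinity. Choose $\eta_j\downarrow0$ with $\eta_1\le\frac12$ and $K_j\subset(-2+\eta_j,2-\eta_j)$.

Start with any finitely supported potential $V_1$, and with $c_1=0$ and $\lambda_1=0$. Apply Proposition \ref{main} to $(V_j,c_j,\lambda_j)$, with the data $K_j,\phi_j,\eta_j$ and with $\eps_j<\min\{2^{-j},\eta_{j+1}\}$. This gives $N_j$ and $(V_{j+1},c_{j+1},\lambda_{j+1})$. We take the $N_j$ strictly increasing, with $N_1$ beyond the support of $V_1$.

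Write $\lambda_j=f_j\nu$. After step $j$, use (c) to choose $\delta_j>0$ with $\nu(K_j\cap\{f_{j+1}<\delta_j\})<\eps_j$. We require the later parameters to satisfy $\sum_{i>j}\eps_i<2^{-j}\delta_j$.

The potentials converge pointwise to a potential $V$, and $\mu_{V_j}\to\mu_V$ weakly. On $(N_j,N_{j+1}]$ we have $V=V_{j+1}$, and so $|V|\le2\eta_j$ there. Thus $V(n)\to0$.

By (b), the sum of the norms $\|(f_j-f_{j+1})_+\|_{L^1(\nu)}$ is finite. Also $\|f_j\|_{L^1(\nu)}\le1$. Hence $f_j$ converges in $L^1(\nu)$ to some $f\ge0$, and $f\nu\le\mu_V$. By Chebyshev's inequality,
\[
\nu(K_j\cap\{f=0\})\le\eps_j+\delta_j^{-1}\sum_{i>j}\eps_i\le2^{1-j}.
\]
So $f>0$ almost everywhere with respect to $\nu$.

Iterate (d) along a block on which $\phi_j$ is constant. This shows that $\int\phi_j\,d(\mu_{V_{j+1}}-\lambda_{j+1})\to0$ as $j$ runs through the last indices of the blocks. The $\phi_j$ increase, so $\int\phi_i\,d(\mu_V-f\nu)=0$ for every fixed $i$. Therefore
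\[
\mu_V|_U=f\nu\sim\nu .
\]

In Case I this is Theorem \ref{thm1}. The density statement follows because $V_1$ is arbitrary, $\eta_1$ can be taken arbitrarily small, and $\|V-V_1\|_\infty\le2\eta_1$.

In Case II, the $\ell^p$ norm of $V$ on $(N_j,N_{j+1}]$ is at most $\eps_j$ whenever $p\ge2+\eps_j$. So $V\in\ell^p$ for all $p>2$. If Lebesgue measure on $U$ is absolutely continuous with respect to $\nu$, we may take $S=U$, and then $V\in\ell^2$. The converse in Theorem \ref{thm2}(ii) holds because $w>0$ almost everywhere when $V\in\ell^2$.
\end{proof}

\begin{proof}[\bf Proof of Corollaries \ref{cor1} and \ref{cor2}]
The operators described in Corollary \ref{cor1} are, up to unitary equivalence, the operators of multiplication by $E$ on $L^2(\nu)$, where $\nu$ is a measure on $(-2,2)$ with full support. So that corollary follows from Theorem \ref{thm1} and Weyl's theorem. For Corollary \ref{cor2}, enumerate $P=\{E_j\}$ and apply Theorem \ref{thm1} to $\nu=1_S\,dE+\nu_{\rm sc}+\sum_j2^{-j}\delta_{E_j}$.
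\end{proof}

\end{document}
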